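\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=13.5cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Stabilization on Janson-Sobolev spaces]{A short proof of the reduction
of diagonal operators on Janson-Sobolev and Janson-Sobolev-Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

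\begin{abstract}
  K.~Kazaniecki and R.~Lechner proved that if $D$ is a bounded diagonal
  operator on a Janson-Sobolev or Janson-Sobolev-Hardy space, then the
  combination of canonical projections
  \[
    S=\sum_{t=1}^s\lambda_{\cU}^{k_t}(D)\,Q_{\cK_t}^{\mathcal B}
  \]
  almost projectionally factors through $D$ with constant $1^+$. We give a
  short, self-contained proof, which yields the constant $1$. It uses a single
  factorization, obtained by selecting a subsequence of the $q$-adic digits.
  The error is controlled by the equivalence of norms on a finite-dimensional
  space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Martingales with a linear constraint on their differences serve as discrete
models for functions that satisfy a differential constraint. They go back to
S.~Janson's study of martingale $H^1$~\cite{J}, and R.~Ayoush, D.~M.~Stolyarov
and M.~Wojciechowski~\cite{ASW} developed them into a model of the Sobolev
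space $W^{1,1}$. The Banach space geometry of such martingales has attracted
attention only recently; see~\cite{KL,P,S}.

K.~Kazaniecki and R.~Lechner~\cite{KL} equipped these martingales with an
arbitrary rearrangement invariant norm, or with its square function version,
and so obtained the \emph{Janson-Sobolev} and \emph{Janson-Sobolev-Hardy}
spaces $Z_V$. Their main theorem reduces each bounded diagonal operator on
$Z_V$, by factorization, to an explicit linear combination of canonical
projections. There are two difficulties. The natural basis of $Z_V$ may be
conditional, so that a diagonal operator with small entries can have large
norm. Moreover, some of the canonical projections may be unbounded.

In this paper we give a proof that deals with both difficulties at once. We
construct the factorization one level at a time, in such a way that each step
takes place in a finite-dimensional space of bounded operators. In that space,
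convergence of the entries is convergence in norm. We fix the notation in
Section~\ref{sec:prelim}, and we state the result (Theorem~\ref{main}) and
compare it with earlier work in Section~\ref{sec:main}. The proof is given in
Sections~\ref{sec:fact} and~\ref{sec:stab}.

\section{Preliminaries}\label{sec:prelim}

This section recalls the definitions of~\cite{KL}, expressed in terms of
$q$-adic digits.

\subsection{Janson-Sobolev and Janson-Sobolev-Hardy spaces}

Fix integers $q\ge2$ and $l\ge1$. Let $\AF_j$ be the partition of $[0,1)$ into
$q^j$ half-open intervals of equal length, let $\cF_j$ be the $\sigma$-algebra
it generates, and put $\mathcal A=\bigcup_{j\ge0}\AF_j$. The \emph{digit}
$\xi_j(x)\in\{1,\dots,q\}$ is the position, counted from the left, of the atom
of $\cF_{j+1}$ containing $x$ inside the atom of $\cF_j$ containing $x$. The
digits are independent and uniformly distributed under Lebesgue measure
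$|\cdot|$, and $\cF_j$ is generated by $\xi_0,\dots,\xi_{j-1}$. We identify
$P\in\AF_j$ with the word $(p_0,\dots,p_{j-1})$ formed by the values of these
digits on $P$. For $|\Gamma|>0$ we write
$\avg{g}{\Gamma}=|\Gamma|^{-1}\int_\Gamma g$.

Let $V$ be a linear space of real $l\times q$ matrices whose rows have mean
zero, and let $\mathcal B=(v^1,\dots,v^r)$ be a basis of $V$. (In~\cite{KL} it
is orthonormal, which we will not need.) Writing $v^k_i\in\mathbb R^l$ for the
$i$-th column of $v^k$, put
\[
  \varphi_P^k=\one_P\,v^k_{\xi_j},\qquad P\in\AF_j,\ j\ge0,\ 1\le k\le r,
\]
and let $Z_V^0$ be the linear span of these functions. Each $f\in Z_V^0$ has a
unique expansion as a finite sum
\[
  f=\sum_j f_j,\qquad f_j=\sum_{k=1}^r c_j^k\,v^k_{\xi_j},
\]
with $\cF_j$-measurable scalar functions $c_j^k$. We call $f_j$ the
\emph{$j$-th level} of $f$.

Let $X$ be a rearrangement invariant space on $[0,1)$. We use its norm only on
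step functions, and only through two properties: $|g|\le|h|$ implies
$\|g\|_X\le\|h\|_X$, and functions with the same distribution have the same
norm. Let $\boldsymbol\sigma=(\sigma_j)_{j\ge0}$ be either the constant
sequence $1$ or a sequence of independent Rademacher variables. The space
$Z_V$ is the completion of $Z_V^0$ under the norm
\[
  \|f\|=\|\rho(f)\|_X,\qquad\text{where}\quad
  \rho(f)(x)=\mathbb E_{\boldsymbol\sigma}
  \Bigl\|\sum_j\sigma_jf_j(x)\Bigr\|_{\ell^2_l}.
\]
It is a \emph{Janson-Sobolev space} in the first case and a
\emph{Janson-Sobolev-Hardy space} in the second.

\subsection{Diagonal operators}

Any family of real \emph{entries} $(d_P^k:P\in\mathcal A,\ 1\le k\le r)$
defines a \emph{diagonal operator} on $Z_V^0$ by
$D\varphi_P^k=d_P^k\varphi_P^k$. We identify a bounded operator on $Z_V^0$ with
its extension to $Z_V$.

If $D$ is bounded, then the functions
\[
  a_n^k=\sum_{P\in\AF_n}d_P^k\one_P,\qquad n\ge0,\ 1\le k\le r,
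\]
satisfy $|a_n^k|\le\|D\|$. Given a non-principal ultrafilter $\cU$ on
$\mathbb N_0$, we may therefore use the weak compactness of balls in $L^2$ to
define
\begin{equation}\label{eq:M}
  M^k=\lim_{n\to\cU}a_n^k\qquad\text{weakly in }L^2.
\end{equation}
The functionals of~\cite{KL} are
\[
  \lambda_{\cU}^k(D)=\lim_{n\to\cU}\int a_n^k=\int M^k,\qquad 1\le k\le r.
\]

\subsection{Canonical projections}

For $\cK\subseteq\{1,\dots,r\}$, the \emph{canonical projection}
$Q_{\cK}=Q_{\cK}^{\mathcal B}$ is the diagonal operator whose entry at $(P,k)$
is $1$ if $k\in\cK$ and $0$ otherwise. The sets $\cK$ for which $Q_{\cK}$ is
bounded are closed under intersections and complements, so they form an
algebra. Its atoms $\cK_1,\dots,\cK_s$ form the \emph{finest bounded
partition}. Thus $Q_{\cK_t}$ is bounded, while $Q_{\cK}$ is unbounded for
$\emptyset\ne\cK\subsetneq\cK_t$.

\subsection{Projectional reduction}

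Let $S,T$ be bounded operators on $Z_V$. Then $S$ \emph{factors through $T$
with constant $C$} if $S=ATB$ for some operators $A,B$ on $Z_V$ with
$\|A\|\|B\|\le C$. It \emph{almost projectionally factors through $T$ with
constant $C$} if for each $\eta>0$ there are operators $A,B$ on $Z_V$ with
\[
  AB=\Id,\qquad\|A\|\|B\|\le C,\qquad\|S-ATB\|\le\eta.
\]
In both notions, ``with constant $C^+$'' means ``with every constant larger
than $C$''.

\section{Main results}\label{sec:main}

The passage from a diagonal operator to one with nearly constant entries is
known as \emph{stabilization}. It already occurs in the proof by P.~Enflo and
B.~Maurey that $L^p$ is primary~\cite{M}. In~\cite{LMMS1,LMMS2,LS}, Haar
multipliers are stabilized by randomly signed block bases, and operator norms
are controlled by variation estimates in the spirit of E.~M.~Semenov and
S.~N.~Uksusov~\cite{SU}. Projectional factorization comes from~\cite{LMMS1},
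and the ultrafilter functionals come from~\cite{LMMS2}.

With $1^+$ in place of $1$, the following is the main theorem of Kazaniecki
and Lechner~\cite[Section~3 and Theorem~11.5]{KL}.

\begin{mainthm}\label{main}
  Let $D$ be a bounded diagonal operator on a Janson-Sobolev or
  Janson-Sobolev-Hardy space $Z_V$, and let $\cU$ be a non-principal
  ultrafilter on $\mathbb N_0$. Choose an index $k_t$ in each set $\cK_t$ of
  the finest bounded partition. Then
  \[
    S=\sum_{t=1}^s\lambda_{\cU}^{k_t}(D)\,Q_{\cK_t}^{\mathcal B}
  \]
  almost projectionally factors through $D$ with constant $1$.
\end{mainthm}

The proof in~\cite[Sections~4 and~7--11]{KL} is a chain of reductions. The
entries are first turned into martingales. These are made uniformly convergent
by Egorov's theorem, which calls for almost faithful block bases of
Gamlen-Gaudet type~\cite{GG} and for dilation estimates in $X$. The limits are
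then shown to agree almost everywhere for indices in the same set $\cK_t$, by
localization and an operator-valued Vandermonde argument. Finally, a bound for
the basis constant and a variation norm convert estimates of entries into
estimates of operators.

We keep three ideas from that proof: the weak limits $M^k$, the faithful block
basis of its first reduction~\cite[Proposition~11.1]{KL}, and Lagrange
interpolation, which is the scalar case of~\cite[Theorem~8.1]{KL}. The
remaining steps are replaced by the following observation. An increasing
sequence $(n_j)_{j\ge0}$ of digit positions gives contractions $A,B$. Fix
$n_0,\dots,n_{N-1}$ and take iterated limits of $ADB$ along $\cU$ in all later
positions. The result has norm at most $\|D\|$, and its entry at $(P,k)$
depends only on $k$ and the first $N$ letters of $P$. Such operators form a
finite-dimensional space. Consequently, we can fix the positions one after
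another, each time at an arbitrarily small cost \emph{in operator norm}. For
$N=0$ the limit turns out to be $S$, and a telescoping sum finishes the proof.

This recursive choice follows the pattern of the usual ultrafilter proof of
Ramsey's theorem. Norm compactness and telescoping are also used for
stabilization in~\cite{LMMS1}, where the compactness is derived
from~\cite{SU}.

We also record the consequence for a trivial partition.

\begin{maincor}\label{cor}
  Suppose that $0$ and $\Id$ are the only bounded canonical projections for
  $\mathcal B$. If $D$ is a bounded diagonal operator on $Z_V$, then $\Id$
  factors through $D$ or through $\Id-D$ with constant $2^+$.
\end{maincor}

This is the factorization asserted in~\cite[Theorem~11.7]{KL} for spaces with
Property~I. We do not revisit the isomorphic classification of the
$L^1$-normed spaces in~\cite{KL}, or its applications.

\section{Factorization operators}\label{sec:fact}

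Here we associate a pair of contractions with a subsequence of the digits. Let
$\bn=(n_i)_{0\le i<N}$ be a strictly increasing sequence in $\mathbb N_0$ of
length $N\in\mathbb N_0\cup\{\infty\}$. For $P=(p_0,\dots,p_{j-1})\in\AF_j$ put
\[
  \Gamma_P^{\bn}=\bigl\{\xi_{n_i}=p_i\text{ for all }0\le i<\min(j,N)\bigr\}.
\]
This set has measure $q^{-\min(j,N)}$. Finite sequences will be needed only in
Section~\ref{sec:stab}. The next proposition is a special case of a standard
construction (compare~\cite[Theorem~10.2]{KL}), and we prove it directly.

\begin{pro}\label{pro:AB}
  If $\bn$ is infinite, then there are contractions $A,B$ on $Z_V$ with
  $AB=\Id$ such that, for each bounded diagonal operator $D$,
  \begin{equation}\label{eq:ADB}
    ADB\varphi_P^k=\avg{a_{n_j}^k}{\Gamma_P^{\bn}}\,\varphi_P^k,
    \qquad P\in\AF_j,\ j\ge0,\ 1\le k\le r.
  \end{equation}
\end{pro}

\begin{proof}
  It suffices to work on $Z_V^0$. Let $B$ be the substitution of $\xi_{n_i}$
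  for $\xi_i$, $i\ge0$, that is,
  \[
    B\varphi_P^k=\one_{\Gamma_P^{\bn}}\,v^k_{\xi_{n_j}},\qquad P\in\AF_j.
  \]
  Since $\Gamma_P^{\bn}\in\cF_{n_j}$, the operator $B$ maps $Z_V^0$ into itself
  and sends level $j$ to level $n_j$. The sequences $(\xi_{n_j})$ and
  $(\sigma_{n_j})$ are distributed as $(\xi_j)$ and $(\sigma_j)$, respectively.
  Hence $\rho(Bf)$ and $\rho(f)$ have the same distribution, and $B$ is an
  isometry.

  Let $\Pi$ be the conditional expectation given $\xi_{n_0},\xi_{n_1},\dots$.
  On an $\cF_L$-measurable function $g$, it acts by averaging over the digits
  $\xi_m$ with $m<L$ and $m\notin\bn$. In other words, $\Pi g$ is the
  arithmetic mean of the functions obtained from $g$ by adding an arbitrary
  residue modulo $q$ to each of these digits. All these functions have the
  distribution of $g$, so
  \begin{equation}\label{eq:PiX}
    \|\Pi g\|_X\le\|g\|_X\qquad\text{for scalar $\cF_L$-measurable $g$.}
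  \end{equation}
  If $c$ is an $\cF_m$-measurable scalar function, then
  \begin{equation}\label{eq:Pi}
    \Pi\bigl(c\,v^k_{\xi_m}\bigr)=
    \begin{cases}
      0&\text{if }m\notin\bn,\\[2pt]
      \sum_{P\in\AF_j}\avg{c}{\Gamma_P^{\bn}}\,B\varphi_P^k&\text{if }m=n_j.
    \end{cases}
  \end{equation}
  Indeed, in the first case we average over $\xi_m$, on which $c$ does not
  depend, and the columns of $v^k$ sum to zero. In the second case
  $v^k_{\xi_m}$ factors out, and $\Pi c$ is the conditional expectation of $c$
  given $\xi_{n_0},\dots,\xi_{n_{j-1}}$.

  By~\eqref{eq:Pi}, $\Pi$ maps $Z_V^0$ into $B(Z_V^0)$, and the $m$-th level of
  $\Pi f$ is $\Pi f_m$. The triangle inequality therefore gives
  $\rho(\Pi f)\le\Pi\rho(f)$ pointwise, and~\eqref{eq:PiX} yields
  $\|\Pi f\|\le\|f\|$. Thus $A=B^{-1}\Pi$ is a contraction, and $AB=\Id$
  because $\Pi B=B$. Finally, $DB\varphi_P^k=c\,v^k_{\xi_{n_j}}$ with
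  $c=\one_{\Gamma_P^{\bn}}a_{n_j}^k$, so~\eqref{eq:ADB} follows
  from~\eqref{eq:Pi}.
\end{proof}

\section{Stabilization}\label{sec:stab}

Throughout this section, $D$ is a bounded diagonal operator and $\cU$ is a
non-principal ultrafilter on $\mathbb N_0$.

\subsection{Stabilization via finite sequences of digits}

For a strictly increasing sequence $\bn$ of length
$N\in\mathbb N_0\cup\{\infty\}$, define a diagonal operator $D_{\bn}$ on
$Z_V^0$ by
\begin{equation}\label{eq:Dn}
  D_{\bn}\varphi_P^k=
  \begin{cases}
    \avg{a_{n_j}^k}{\Gamma_P^{\bn}}\,\varphi_P^k&\text{if }j<N,\\[3pt]
    \avg{M^k}{\Gamma_P^{\bn}}\,\varphi_P^k&\text{if }j\ge N,
  \end{cases}
  \qquad P\in\AF_j,\ 1\le k\le r.
\end{equation}
The empty sequence gives
\begin{equation}\label{eq:empty}
  D_\emptyset\varphi_P^k=\lambda_{\cU}^k(D)\,\varphi_P^k,
\end{equation}
and an infinite sequence gives the operator $ADB$ of
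Proposition~\ref{pro:AB}. It is also immediate from~\eqref{eq:Dn} that
\begin{equation}\label{eq:extend}
  D_{\bn'}f=D_{\bn}f
  \quad\text{if $\bn'$ extends $\bn$ and $f_j=0$ for all $j\ge N$.}
\end{equation}
For finite $\bn$, we write $(\bn,m)$ for the sequence obtained by appending an
integer $m\ge0$ larger than all terms of $\bn$. The set of such $m$ is
cofinite, and so belongs to $\cU$.

\begin{pro}\label{pro:step}
  For every finite strictly increasing sequence $\bn$ we have
  \[
    \|D_{\bn}\|\le\|D\|\qquad\text{and}\qquad
    \lim_{m\to\cU}\|D_{(\bn,m)}-D_{\bn}\|=0.
  \]
\end{pro}

\begin{proof}
  \textsc{Step 1} (convergence of the entries). Let $\bn$ have length $N$. Fix
  $k$ and $P=(p_0,\dots,p_{j-1})$, and put $\Gamma=\Gamma_P^{\bn}$. Then
  $\Gamma_P^{(\bn,m)}$ equals $\Gamma$ if $j\le N$. If $j>N$, it equals
  $\Gamma\cap\{\xi_m=p_N\}$ and has measure $|\Gamma|/q$. Hence the entry of
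  $D_{(\bn,m)}-D_{\bn}$ at $(P,k)$ is
  \[
    \begin{cases}
      0&\text{if }j<N,\\
      \avg{a_m^k-M^k}{\Gamma}&\text{if }j=N,\\
      \avg{M^k\,(q\one_{\{\xi_m=p_N\}}-1)}{\Gamma}&\text{if }j>N.
    \end{cases}
  \]
  In each case it tends to $0$ as $m\to\cU$. For $j=N$ this is~\eqref{eq:M}.
  For $j>N$ it follows from Bessel's inequality, because
  $(q\one_{\{\xi_m=p_N\}}-1)_m$ is a bounded orthogonal sequence in $L^2$. As
  the elements of $Z_V^0$ are finite linear combinations, we obtain
  \begin{equation}\label{eq:strong}
    D_{\bn}f=\lim_{m\to\cU}D_{(\bn,m)}f\quad\text{in $Z_V$},\qquad f\in Z_V^0.
  \end{equation}

  \medskip\noindent
  \textsc{Step 2} (boundedness). Fix $f\in Z_V^0$, and choose $L$ such that
  $f_j=0$ for $j\ge L$. We claim that $\|D_{\bn}f\|\le\|D\|\|f\|$ for every
  finite $\bn$. If $\bn$ has length at least $L$, extend it to an infinite
  sequence and apply~\eqref{eq:extend} and Proposition~\ref{pro:AB}. If the
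  claim holds for all sequences of length $N+1$, then by~\eqref{eq:strong} it
  holds for all sequences of length $N$. Downward induction from $L$ proves the
  claim. Thus $\|D_{\bn}\|\le\|D\|$ for every finite $\bn$.

  \medskip\noindent
  \textsc{Step 3} (convergence in norm). Let $\bn$ have length $N$. Let
  $\mathcal E$ be the linear space of all \emph{bounded} diagonal operators
  whose entries at $(P,k)$ and $(R,k)$ coincide whenever
  $P\subseteq R\in\AF_{N+1}$ and $1\le k\le r$. By~\eqref{eq:Dn} and Step~2,
  $\mathcal E$ contains $D_{\bn}$ and all the $D_{(\bn,m)}$. An element of
  $\mathcal E$ is determined by its finitely many entries on the levels
  $0,\dots,N+1$. So $\mathcal E$ is finite-dimensional, and the largest modulus
  of these entries is a norm on $\mathcal E$. By Step~1,
  $D_{(\bn,m)}\to D_{\bn}$ along $\cU$ in this norm, and hence also in the
  equivalent operator norm.
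\end{proof}

\subsection{Reduction to canonical projections}

It remains to identify $D_\emptyset$ and to add up the errors.

\begin{proof}[Proof of Theorem~\ref{main}]
  We first show that $D_\emptyset=S$. Write $\lambda_k=\lambda_{\cU}^k(D)$ and
  fix $1\le t\le s$. Choose a polynomial $h$ that equals $1$ at $\lambda_{k_t}$
  and vanishes at every other point of the set
  $\{\lambda_1,\dots,\lambda_r\}$. By~\eqref{eq:empty},
  \[
    h(D_\emptyset)\,Q_{\cK_t}=Q_{\cK},\qquad\text{where}\quad
    \cK=\{k\in\cK_t:\lambda_k=\lambda_{k_t}\}.
  \]
  The left-hand side is bounded by Proposition~\ref{pro:step}. Since
  $k_t\in\cK\subseteq\cK_t$, the minimality of $\cK_t$ forces $\cK=\cK_t$. Thus
  $\lambda_k$ is constant on each $\cK_t$, which means that $D_\emptyset=S$.

  Now let $\eta>0$. Starting from $\bn^0=\emptyset$, use
  Proposition~\ref{pro:step} to choose $n_0<n_1<\cdots$ recursively, so that
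  the sequences $\bn^N=(n_0,\dots,n_{N-1})$ satisfy
  \[
    \|D_{\bn^{N+1}}-D_{\bn^N}\|\le2^{-N-1}\eta,\qquad N\ge0.
  \]
  Then $\|D_{\bn^N}-S\|\le\eta$ for all $N$. Let $A,B$ be the contractions that
  Proposition~\ref{pro:AB} associates with $(n_j)_{j\ge0}$; they satisfy
  $AB=\Id$. If $f\in Z_V^0$, then $ADBf=D_{\bn^N}f$ for all large $N$
  by~\eqref{eq:extend}, and therefore $\|ADBf-Sf\|\le\eta\|f\|$. Since $Z_V^0$
  is dense in $Z_V$, we conclude that $\|ADB-S\|\le\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
  Here $s=1$, so $S=\lambda\Id$ with $\lambda=\lambda_{\cU}^1(D)$. Replacing
  $D$ by $\Id-D$ replaces $\lambda$ by $1-\lambda$, so we may assume that
  $\lambda\ge1/2$. For $0<\eta<1/2$, Theorem~\ref{main} provides $A,B$ with
  $\|A\|\|B\|\le1$ and $\|ADB-\lambda\Id\|\le\eta$. By the Neumann series,
  $ADB$ has an inverse $W$ with $\|W\|\le(1/2-\eta)^{-1}$. Hence $\Id=(WA)DB$
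  and $\|WA\|\|B\|\le2/(1-2\eta)$. This bound tends to $2$ as $\eta\to0$.
\end{proof}

\end{document}
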